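\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[hmargin=30mm,top=30mm,bottom=35mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\pt}{\par\smallskip\noindent-\enskip}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Mode locking is rational for dissipative diffeomorphisms of the $2$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study diffeomorphisms of $\R^2/\Z^2$, homotopic to the identity, whose rotation set has interior. Addas-Zanata and Le Calvez showed that rational vectors of the frontier are locked in generic families. We prove the opposite behaviour at irrational places, in every smooth topology. A supporting line of the rotation set that contains no rational point cannot stay fixed under $C^r$-perturbations, $2\leq r\leq\infty$, if the invariant measures whose rotation vectors lie on it contract area on average. No twist condition, dominated splitting or smallness of the Jacobian is assumed. The reason is a hidden monotonicity: for a generic such map $f$ and finite $r$, there is a trigonometric polynomial $Y$ such that $f+tY$ moves the line at least as far as every homeomorphism at distance less than $t/10$ from $f$. It follows that the rotation set of a $C^r$-generic dissipative diffeomorphism is the closed convex hull of its locked rational vectors.
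\end{abstract}
\maketitle

\section{Introduction and main results}

Mode locking for circle diffeomorphisms rests on two facts. A rational rotation number survives small perturbations of a generic map. An irrational one never survives, because the family $f+t$ is monotone and dominates all other perturbations of the same size. Addas-Zanata and Le Calvez \cite{AL} established a version of the first fact on the torus, motivated by the locking found by Boyland, de Carvalho and Hall \cite{BCH}. This paper is about the second fact, which is needed to know that locking happens \emph{only} at rational places.

In low regularity the situation is well understood. A $C^0$-generic rotation set is a rational polygon (Passeggi \cite{P}), and so is a $C^0$-stable one (Guih\'eneuf and Koropecki \cite{GK}). A rotation set with an irrational extreme point can be enlarged by a $C^0$-small perturbation (Addas-Zanata \cite{AZ1}) and by a $C^1$-small one (Guih\'eneuf \cite{G}). In class $C^r$, $r\geq2$, generic locking has been studied for twist maps in a Dehn twist class \cite{AZ2}, where the twist provides the monotonicity. For general maps one faces a closing problem with a constraint: the new periodic orbit must rotate faster than every orbit of the initial map. The smooth closing lemmas of Asaoka and Irie \cite{AI} and of Crovisier and Pujals \cite{CP} give no information of this kind.

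We will use the following notation.

\pt $\widetilde{\mathrm{Diff}}{}^r_0(\T^2)$ is the space of lifts to $\R^2$ of $C^r$-diffeomorphisms of $\T^2$ homotopic to the identity (homeomorphisms if $r=0$). The same letter denotes a lift and the map that it induces, or a subset of $\T^2$ and its preimage in $\R^2$.

\pt The rotation vector of an invariant probability measure $\mu$ is $\rot(\mu)=\int(f-\mathrm{Id})\,d\mu$. These vectors form the rotation set $\rho(f)$, which is compact and convex \cite{MZ1}. The set $\mathcal E^r$ of maps $f\in\widetilde{\mathrm{Diff}}{}^r_0(\T^2)$ such that $\rho(f)$ has interior is open, and $\rho$ is continuous on it \cite{MZ2}.

\pt For a unit vector $\theta$, we set $h_\theta(f)=\max_{v\in\rho(f)}\theta\cdot v$ and $\Delta_\theta(f)=\{v\,\vert\,\theta\cdot v=h_\theta(f)\}$. This supporting line is \emph{irrational} if it does not meet $\Q^2$.

\pt The map $f$ is \emph{dissipative at $\theta$} if $\int\log|\det Df|\,d\mu<0$ for every invariant measure such that $\rot(\mu)\in\Delta_\theta(f)$. We write $\mathcal D^r$ for the set of $f\in\mathcal E^r$ that are dissipative at every $\theta$.

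\smallskip
By compactness of the space of measures, both dissipation conditions are $C^1$-open in $\mathcal E^r$. For example, $f$ belongs to $\mathcal D^r$ if it contracts area outside a repelling disk whose rotation vector is interior to $\rho(f)$.

\begin{theorem}\label{main1}
Let $2\leq r<\infty$. There is a residual set $\mathcal R\subset\mathcal E^r$ with the following property. Suppose that $f\in\mathcal R$ is dissipative at $\theta$ and that $\Delta_\theta(f)$ is irrational. Then there exist a trigonometric polynomial $Y:\T^2\to\R^2$, a neighborhood $\mathcal U$ of $f$ in $\mathcal E^r$ and $t_0>0$ such that, for $0<t<t_0$:

\pt $h_\theta(f-tY)<h_\theta(f)<h_\theta(f+tY)$;

\pt if $g\in\mathcal U$, $g'\in\widetilde{\mathrm{Diff}}{}^0_0(\T^2)$ and $\sup|g'-g|<t/10$, then $h_\theta(g')\leq h_\theta(g+tY)$.
\end{theorem}

So $\Delta_\theta(f)$ misses the rotation set of $f-tY$ and crosses the interior of the rotation set of $f+tY$. This two-sided instability is the analogue of what \cite{AL} rules out at rational vectors. The next result has no genericity hypothesis.

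\begin{theorem}\label{main2}
Let $2\leq r\leq\infty$ and $f\in\mathcal E^r$, and suppose that $\Delta_\theta(f)$ is irrational. Assume that $f$ is dissipative at $\theta$, or that $f^{-1}$ is dissipative at $-\theta$, or that $f$ preserves area. Then $h_\theta$ is not constant on any neighborhood of $f$ in $\mathcal E^r$.
\end{theorem}

Say that a vector $v$ is \emph{locked} for $f\in\mathcal E^r$ if it lies on the frontier of $\rho(g)$ for every $g$ in a $C^r$-neighborhood of $f$. A \emph{corner} of a convex set is a point of it that lies on several supporting lines. Combining Theorem \ref{main2} with \cite{AL}, we get:

\begin{theorem}\label{main3}
Let $2\leq r\leq\infty$.

\pt For $f$ in a residual subset of $\mathcal D^r$, every extreme point of $\rho(f)$ lies in the closure of the set of locked rational vectors. Thus $\rho(f)$ is the closed convex hull of that set.

\pt If $\rho$ is constant in a $C^r$-neighborhood of $f\in\mathcal D^r$, then $\rho(f)$ is the closed convex hull of its rational corners.

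\pt The closure of $\mathcal D^r$ contains every area preserving element of $\mathcal E^r$.
\end{theorem}

Two limitations should be stated. We do not prove that a $C^r$-generic rotation set has finitely many extreme points. Moreover our perturbations do not preserve area, even when $f$ does.

Here is the idea of the proof. Pseudo-orbits rotate faster than orbits, and we select those that optimize speed against the size of the errors. They carry Lagrange multipliers, which tell in which direction one should push at each point. A smooth perturbation can replace the errors if these directions do not cancel. Dissipation provides long stable curves at the points with large multipliers. If two nearby multipliers were opposite, an unbounded connected set would be trapped between two such curves. In the limit, this would produce an infinitely degenerate tangency, which a generic map does not have.

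Several tools are borrowed. The optimization is a discrete form of the theories of Mather \cite{M} and Fathi \cite{Fa}, and Lemma \ref{graph} is in the spirit of Mather's graph theorem. Lemma \ref{curves} is a variant of the stable manifold theorem of \cite{CP}, where the question of stable branches contained in an attractor is also raised. Lemma \ref{small} uses the avalanche principle of Goldstein and Schlag \cite{GS}, and a Fubini argument of the type used by Kaloshin and Hunt \cite{KH}.

Section 2 contains the local study of dissipative orbits with a vanishing exponent. Section 3 is devoted to the proposition on which everything rests. The three theorems are deduced in Section 4.

\section{Local study of dissipative orbits with a vanishing exponent}

Given derivatives $A_0,A_1,\dots$ along an orbit or a pseudo-orbit, write $P(i,j)=A_{j-1}\cdots A_i$. We will work under the estimates
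\begin{equation}\label{growth}
\|P(i,j)\|\leq Ce^{\gamma(j-i)},\qquad|\det P(i,j)|\leq Ce^{-\chi(j-i)}\qquad(i\leq j).
\end{equation}
A sequence of vectors $(u_j)$ is \emph{adjoint} if $u_j=A_j^{\mathsf T}u_{j+1}$.

\begin{lemma}\label{curves}
Given $\Lambda,C\geq1$ and $0<\gamma\leq\chi/20$, there is $\delta>0$ with the following property. Let $1\leq N\leq\infty$, and let $(G_j)_{0\leq j<N}$ be diffeomorphisms of $\R^2$ whose first and second derivatives are bounded by $\Lambda$. Suppose that \eqref{growth} holds along an orbit $z_{j+1}=G_j(z_j)$, and that $(u_j)$ is a non zero adjoint sequence with
\begin{equation}\label{tempered}
|u_j|\leq2e^{2\gamma j}|u_0|\quad\text{for all }j.
\end{equation}
Then there is a curve $\Gamma$ through $z_0$, which is a $\frac1{10}$-Lipschitz graph over the segment of center $z_0$ and length $2\delta$ orthogonal to $u_0$, such that the orbit $(y_j)$ of each $y_0\in\Gamma$ satisfies:
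\begin{enumerate}
\item $|y_j-z_j|\leq e^{-\chi j/2}$, and $u_N\cdot(y_N-z_N)=0$ if $N<\infty$;
\item if \eqref{growth} also holds along $(y_j)$, then $\|D(G_{n-1}\circ\dots\circ G_0)(y_0)\|\geq e^{-2\gamma n}/4$ for all $n$.
\end{enumerate}
If such data converge termwise (the maps in the $C^1$ topology), with $N\to\infty$, then the curves converge uniformly to the curve of the limit data.
\end{lemma}

\begin{proof}
Normalize $|u_0|=1$, so that $|u_j|\geq C^{-1}e^{-\gamma j}$. Complete $\nu_j=u_j/|u_j|$ to a direct orthonormal basis $(\tau_j,\nu_j)$. Then
$$A_j\tau_j=a_j\tau_{j+1},\qquad A_j\nu_j=b_j\tau_{j+1}+\frac{|u_j|}{|u_{j+1}|}\nu_{j+1},$$
and $a(i,j)=a_i\cdots a_{j-1}$ satisfies
$$|a(i,j)|=|\det P(i,j)|\,|u_j|/|u_i|\leq2C^2e^{-\chi(j-i)+3\gamma j}.$$
Write $w_j=y_j-z_j=s_j\tau_j+t_j\nu_j$ and $G_j(z_j+w_j)-z_{j+1}-A_jw_j=Q'_j\tau_{j+1}+Q''_j\nu_{j+1}$. A solution of
$$t_j=-\sum_{j\leq i<N}\frac{|u_{i+1}|}{|u_j|}Q''_i,\qquad s_j=a(0,j)s+\sum_{i<j}a(i+1,j)(b_it_i+Q'_i)$$
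is an orbit, with $s_0=s$, and with $t_N=0$ if $N$ is finite.

Substitute the first formula in the second one. If $|Q'_i|,|Q''_i|\leq e^{-\chi i}$, the two sums are $O(e^{-(\chi-3\gamma)j})$ and $O(je^{-(\chi-6\gamma)j})$. The remainders are quadratic in $w_i$. Hence, for the norm $\sup_je^{\chi j/2}|w_j|$ and for $|s|\leq\delta$, the right-hand side is a contraction of ratio $O(\delta)$ on a ball of radius $O(\delta)$. Its fixed point is Lipschitz in $s$, and $t_0$ is $O(\delta)$-Lipschitz in $s$. This gives $\Gamma$ and (1). A termwise limit of solutions solves the limit equations, so the last assertion follows from uniqueness.

For (2), let $P_y$ denote the products along $(y_j)$. Telescoping gives
$$|P_y(0,n)^{\mathsf T}u_n-u_0|\leq\sum_{j<n}|u_{j+1}|\,\Lambda|w_j|\,\|P_y(0,j)\|=O(\delta).$$
For small $\delta$ this is at most $1/2$, and we conclude by \eqref{tempered}.
\end{proof}

Note that, along an infinite orbit satisfying \eqref{growth} with $\gamma\leq\chi/20$,
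\begin{equation}\label{unique}
\text{two adjoint sequences that are $O(e^{2\gamma j})$ are proportional,}
\end{equation}
because $u_0\wedge u'_0=\det P(0,j)\,u_j\wedge u'_j\to0$.

Say that a compact $f$-invariant set $K\subset\T^2$ is \emph{$\chi$-neutral} if every ergodic measure on $K$ has largest exponent at most $0$, and every invariant measure on $K$ satisfies $\int\log|\det Df|\,d\mu<-\chi$. By the semi-uniform subadditive ergodic theorem \cite{SS}, for each $\gamma>0$ there is $T$ such that $\|Df^T\|<e^{\gamma T}$ and $|\det Df^T|<e^{-\chi T}$ on $K$. So there are $C$ and $\eta>0$ such that \eqref{growth} holds along every $\eta$-pseudo-orbit staying $\eta$-close to $K$, for every map that is $\eta$-close to $f$ in the $C^1$ topology.

\begin{proposition}\label{noflat}
Let $2\leq r<\infty$. There is a residual set $\mathcal R_0\subset\widetilde{\mathrm{Diff}}{}^r_0(\T^2)$ such that, for $f\in\mathcal R_0$ and rational $\chi>0$, there is $\gamma_0>0$ with the following property. No $\chi$-neutral set of $f$ contains a non trivial continuum $\sigma\subset\R^2$ satisfying, for some $C$,
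\begin{equation}\label{flat}
\mathrm{diam}\,f^n(\sigma)\leq Ce^{-\chi n/2},\qquad\inf_\sigma\|Df^n\|\geq C^{-1}e^{-\gamma_0n}\qquad(n\geq0).
\end{equation}
\end{proposition}

Fix $\chi$ and an integer $\Lambda\geq2$. Let $\mathcal V_\Lambda$ be the open set of maps such that $Df$, $Df^{-1}$ and $D^2f$ have norm less than $\Lambda$. Set
$$A=30+400\chi^{-1}\log\Lambda,\qquad L=10\chi^{-1}(Ar+30),\qquad\lambda=e^{-n/L},$$
where $n$ is a large integer. Along the $g$-orbit $(z_j)$ of a point $x=z_0$, write $N(i,j)=\|P(i,j)\|$. Let $T_n(g)$ be the compact set of $x\in\T^2$ such that
\begin{enumerate}
\item[(a)] $N(i,j)\leq\lambda^{-1}$ and $|\det P(i,j)|\leq\lambda^{-1}e^{-\chi(j-i)}$ for $0\leq i\leq j\leq2n$;
\item[(b)] $N(0,n)\geq\lambda^2$ and $N(n,2n)\geq\lambda^2$;
\item[(c)] $N(0,2n)\leq e^{-\chi n/10}=\lambda^{Ar+30}$.
\end{enumerate}
These are the points whose orbit has a very sharp tangency at time $n$.

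\begin{lemma}\label{small}
If $f\in\mathcal V_\Lambda$ and $n$ is large, there is $g$ with $\|g-f\|_{C^r}=O(\lambda)$ and $\Leb(T_n(g))<\lambda^8$.
\end{lemma}

\begin{proof}
Set $m=\lceil30\chi^{-1}\log(1/\lambda)\rceil$ and $\omega=1/\lceil\lambda^{-A}\rceil$. Then $e^{-\chi m}\leq\lambda^{30}$, $3m\leq n$ and $\omega\Lambda^{10m}\leq\lambda^{21}$.

We begin by studying the orbit of a point $x\in T_n(g)$, where $g\in\mathcal V_\Lambda$. For $i\leq j\leq k\leq l$ one has
$$\big|N(i,l)N(j,k)-N(i,k)N(j,l)\big|\leq3N(i,j)N(k,l)\,|\det P(j,k)|.$$
Indeed, the left-hand side vanishes when $P(j,k)$ has rank one, and $P(j,k)$ is at distance $|\det P(j,k)|/N(j,k)$ from a rank one matrix of the same norm. Apply this to $(0,n,n+m,2n)$, to $(0,n-m,n,2n)$, and then to $(0,n-m,n,n+m)$. One gets
\begin{equation}\label{windows}
N(0,n+m)\leq4\lambda^{25},\qquad N(n-m,2n)\leq4\lambda^{25},\qquad N(n-m,n+m)\leq\lambda^{21}.
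\end{equation}
We claim that, in $\T^2$,
\begin{equation}\label{separation}
d(z_j,z_n)>3\omega\quad\text{if }0<|j-n|\leq m.
\end{equation}
Otherwise $d(z_{n+q},z_n)\leq3\omega\Lambda^m$, where $q=|j-n|$. Choose a multiple $q'\in[m,2m]$ of $q$. Then $d(z_{n+q'+i},z_{n+i})\leq6\omega\Lambda^{4m}$ for $|i|\leq m$, so that
$$N(n+q'-m,n+q'+m)\leq\lambda^{21}+\omega\Lambda^{10m}\leq2\lambda^{21}.$$
This window is contained in $[n,2n]$. Therefore $N(n,2n)\leq2\lambda^{19}$, which contradicts (b).

Now let $J$ be the rotation by $\pi/2$, and let $b$ be a smooth vector field with $b(z)=Jz$ for $|z|\leq1$ and $b(z)=0$ for $|z|\geq2$. For each point $p$ of the grid of mesh $\omega$ in $\T^2$, set $b_p(z)=\omega\,b((z-p)/\omega)$. Consider
$$g_s=\Big(\mathrm{Id}+\sum_ps_pb_p\Big)\circ f,$$
where the $s_p$ are independent and uniform in $[-\omega^r,\omega^r]$. Then $\|g_s-f\|_{C^r}=O(\omega)$ and $g_s\in\mathcal V_\Lambda$.

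Fix $x$, and suppose that $x\in T_n(g_{s^0})$ for some $s^0$. Use the notation $z_j$, $P(i,j)$ for this parameter. By (a) and induction on time, when $s$ varies in the whole cube, the points $z_j$ move by at most $\lambda^{-2}\omega^{r+1}$ and the products by at most $\lambda^{-3}\omega^r$.

Choose $p$ with $d(z_n,p)\leq3\omega/4$, and differentiate $Dg_s^{2n}(x)$ with respect to $s_p$. The terms due to the motion of the points have total norm at most $\lambda^{-4}\omega$. There is one other term for each $j\in[1,2n]$. Up to $O(\lambda^{-4}\omega^r)$, it is $P(j,2n)B_jP(0,j)$, where $B_j$ is a value of $Db_p$. One has $B_n=J$, and $B_j=0$ if $d(z_j,z_n)>3\omega$. By \eqref{separation}, only $j=n$ and indices with $|j-n|>m$ contribute. By \eqref{windows} and (a), each of the latter contributes $O(\lambda^{23})$. Thus, on the whole cube,
$$\partial_{s_p}Dg_s^{2n}(x)=P(n,2n)JP(0,n)+O(\lambda^5).$$

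Any two matrices satisfy $\|B\|\,\|B'\|\leq\|BB'\|+\|BJB'\|$. So, by (b) and (c), the main term has norm at least $\lambda^4/2$. When the other parameters are fixed, the values of $s_p$ for which (c) holds therefore lie in an interval of length $8\lambda^{Ar+26}$. The probability that $x\in T_n(g_s)$ is then less than $\lambda^9$, and Fubini's theorem gives the lemma.
\end{proof}

\begin{lemma}\label{large}
Suppose that $f\in\mathcal V_\Lambda$ has a $\chi$-neutral set $K$ containing a non trivial continuum $\sigma$ that satisfies \eqref{flat} with $\gamma_0=1/L$. Then $\Leb(T_n(f))\geq\lambda^8$ for all large $n$.
\end{lemma}

\begin{proof}
We may assume that $\mathrm{diam}\,\sigma<1/4$. Denote by $K_\lambda$ the $\lambda$-neighborhood of $K$, and set $\beta=\min(1,\chi/\log\Lambda)$. The first $\log(1/\lambda)/\log\Lambda-O(1)$ backward iterates of $K_\lambda$ stay in a small fixed neighborhood of $K$. So $\Leb(K_\lambda)=O(\lambda^\beta)$, and $K$ is covered by $O(\lambda^{\beta-2})$ balls of radius $\lambda$ centered in $K$.

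Apply \eqref{growth} with $\gamma$ very small. By induction, orbits of length $2n$ starting in $K_{3\lambda}$ stay close to $K$ and satisfy (a), and along them $N(i,j)\leq\lambda^{-\beta/10}$. By the chain rule, $\|D^2f^j\|\leq\lambda^{-2\beta/5}$ on $K_{3\lambda}$ for $j\leq2n$.

Let $\pi$ be a coordinate function that is not constant on $\sigma$, and set $\psi=\pi\circ f^n$. The balls that we use have small images under $f^n$, so each of them has at most one lift meeting $f^{-n}(\sigma)$. If a ball of the above cover contains a point where $|\nabla\psi|\leq\lambda$, its image under $\psi$ has length $O(\lambda^{2-2\beta/5})$. The sum of these lengths tends to $0$. Hence the set
$$E=\{x\in f^{-n}(\sigma)\,\vert\,|\nabla\psi(x)|>\lambda\}$$
has an image $\psi(E)$ of measure bounded from below. So there is a ball $B$ of radius $\lambda^2$ such that $\psi(E\cap B)$ has measure at least a constant times $\lambda^4$.

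On the doubled ball $2B$ one has $|\nabla\psi|\geq\lambda/2$. Along the level curves of $\psi$, the map $f^n$ has speed $|\det Df^n|/|\nabla\psi|=O(e^{-\chi n}/\lambda)$. Follow these curves for a length $\lambda^2$ from the points of $E\cap B$. The coarea formula shows that
$$E'=\{x\in2B\,\vert\,d(f^n(x),\sigma)\leq e^{-\chi n}\}$$
has measure at least $\lambda^7$. The points of $E'$ satisfy (a), and they satisfy (b) by \eqref{flat} and the bound on $D^2f^n$. Moreover $f^{2n}(E')$ has diameter $\eta=O(e^{-\chi n/2})$.

If $|\varphi''|\leq\lambda^{-1}$ on an interval of length at most $1$, and $0<s<1$, then the set where $|\varphi|\leq\eta$ and $|\varphi'|\geq s$ has measure $O(\eta\lambda^{-1}s^{-2})$. To see this, cut the interval into pieces of length at most $s\lambda/2$. Apply this remark, with $s=e^{-\chi n/10}/2$, to the two components of $f^{2n}$ minus a constant, along the horizontal and vertical chords of $2B$. It shows that (c) holds on $E'$ outside a set of measure $O(\lambda^{-1}e^{-3\chi n/10})=o(\lambda^7)$.
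\end{proof}

\begin{proof}[Proof of Proposition \ref{noflat}]
The function $g\mapsto\Leb(T_n(g))$ is upper semicontinuous. By Lemma \ref{small}, a generic $f\in\mathcal V_\Lambda$ satisfies $\Leb(T_n(f))<\lambda^8$ for infinitely many $n$. Apply Lemma \ref{large}, and let $\chi$ and $\Lambda$ run over countable sets.
\end{proof}

\section{Fundamental proposition}

Le Calvez and Tal \cite[Theorem D]{LT} proved that for each $g\in\mathcal E^0$ there is $M_0$ such that
$$d(g^n(z)-z,n\rho(g))\leq M_0\quad\text{for all }z\in\R^2\text{ and }n\geq1.$$
For a given $M_0$ this is a closed condition. By Baire's theorem, $M_0$ can be chosen locally constant on an open and dense subset of $\mathcal E^r$. We define $\mathcal R$ as the intersection of this subset with $\mathcal R_0$.

A \emph{periodic $\varepsilon$-pseudo-orbit} of $g$ is a sequence $(z_k)_{0\leq k\leq n}$ in $\R^2$ with $|z_{k+1}-g(z_k)|\leq\varepsilon$ and $z_n-z_0\in\Z^2$. Its rotation vector is $(z_n-z_0)/n$.

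\begin{proposition}\label{fundamental}
Suppose that $f\in\mathcal R$ is dissipative at $\theta$ and that $\Delta_\theta(f)$ is irrational. There exist a trigonometric polynomial $Y$, a neighborhood $\mathcal U$ of $f$ and $t_0>0$ such that, for $g\in\mathcal U$ and $0<t<t_0$, the rotation vector $v$ of every periodic $t/10$-pseudo-orbit of $g$ satisfies $\theta\cdot v\leq h_\theta(g+tY)$.
\end{proposition}

In this section we write $\ell(z)=\theta\cdot z$, $h(g)=h_\theta(g)$ and $h=h(f)$. We only consider maps $g$ in a bounded neighborhood of $f$, contained in some $\mathcal V_\Lambda$, on which
\begin{equation}\label{deviation}
\ell(g^n(z)-z)\leq nh(g)+M_0.
\end{equation}

\subsection{The extremal set}

Let $\mu$ be an ergodic measure of a homeomorphism $g$, and let $B\subset\R^2$ be a set of diameter less than $1/2$ whose projection has positive measure. For $z\in B$, let $n(z)$ be the first return time and $d(z)\in\Z^2$ the vector such that $g^{n(z)}(z)\in B+d(z)$. Kac's formula and the invariance of the induced measure give $\int_Bn\,d\mu=1$ and $\int_Bd\,d\mu=\rot(\mu)$. So
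\begin{equation}\label{kac}
\ell(d(z))\geq n(z)\,\ell(\rot(\mu))\quad\text{for some }z\in B.
\end{equation}
Taking $\mu$ with $\ell(\rot(\mu))=h(g)$, we obtain:

\begin{lemma}\label{pseudo}
For every $g\in\widetilde{\mathrm{Diff}}{}^0_0(\T^2)$ and $\varepsilon>0$, there is a periodic $\varepsilon$-pseudo-orbit of $g$ whose rotation vector $v$ satisfies $\ell(v)\geq h(g)$.
\end{lemma}

Consider the compact invariant subset of $\T^2$
$$K=\{z\,\vert\,\ell(f^b(z)-f^a(z))\geq(b-a)h-3M_0-9\text{ for all integers }a<b\}.$$

\begin{lemma}\label{neutral}
The set $K$ is $\chi$-neutral for some rational $\chi>0$.
\end{lemma}

\begin{proof}
Every invariant measure on $K$ has its rotation vector on $\Delta_\theta(f)$. By dissipation and compactness, the Jacobian condition holds for some $\chi$. It remains to exclude an ergodic measure $\mu$ on $K$ with two non zero exponents. For such a measure, Katok's closing lemma \cite{K} provides a small set $B$ of positive measure all of whose returns are closely shadowed by periodic orbits. So $d(z)/n(z)\in\rho(f)$ for these returns. By \eqref{kac}, one of these rational vectors lies on $\Delta_\theta(f)$, which is impossible.
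\end{proof}

We fix $\chi$, then $\gamma_0$ given by Proposition \ref{noflat}, and then $\gamma=\min(\chi/20,\gamma_0/2)$.

\subsection{Optimal sequences}

A \emph{system} consists of a map $g$, a small number $\varepsilon>0$, an even integer $p\geq p_0$ and a number $M\in[M_0+1,M_0+2]$. The constant $p_0$ is chosen below. Systems \emph{tend to $f$} if $g\to f$ in $\mathcal E^r$ and $\varepsilon\to0$, with no condition on $p$ and $M$.

A \emph{route} is any finite sequence $(z_k)_{0\leq k\leq n}$ in $\R^2$. Its errors are $e_k=z_{k+1}-g(z_k)$, and its cost is $\sum_kc(e_k)$, where $c(e)=(|e|/\varepsilon)^p$. Taking the supremum over routes with $n\geq1$, define
$$H=\sup\frac1n\Big(\ell(z_n-z_0)-\sum_kc(e_k)-M\Big).$$

\begin{lemma}\label{value}
Given $\eta>0$, one has $h(g)\leq H\leq h(g)+\eta$ for all systems with $\varepsilon$ small enough.
\end{lemma}

\begin{proof}
Long orbit segments give the lower bound. For the upper bound, fix $n_0\geq(M_0+1)/\eta$. If $\varepsilon$ is small, then $\Lambda^{n_0}|e|-c(e)\leq1/n_0$ for all $e$ and $p$. By \eqref{deviation}, a route of length $j\leq n_0$ then satisfies
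$$\ell(z_j-z_0)-\sum_kc(e_k)\leq jh(g)+M_0+1.$$
Cut an arbitrary route into blocks of length $n_0$ and one shorter block, whose excess is absorbed by $M$.
\end{proof}

Call $\ell(z_0)+\sum_kc(e_k)+nH$ the \emph{value} of a route, and let $\Psi(z)$ be the infimum of the values of the routes ending at $z$, the length $n=0$ being allowed. Then
$$\ell-M\leq\Psi\leq\ell,\qquad\Psi(z+d)=\Psi(z)+\ell(d)\quad(d\in\Z^2),$$
and the \emph{defect}
$$D(z,z')=\Psi(z)+c(z'-g(z))+H-\Psi(z')$$
is non negative. A step of defect at most $1$ has an error $e$ with $c(e)\leq C_0+|e|$, where $C_0$ does not depend on the system. We choose $p_0$ so large that this forces $|e|\leq2\varepsilon$. In particular, $\Psi$ is locally an infimum of equi-Lipschitz functions, so it is Lipschitz, with a constant depending on the system. Note also that along any route
\begin{equation}\label{drawdown}
\ell(z_b-z_a)\geq(b-a)H-M-\sum_{a\leq k<b}D(z_k,z_{k+1}).
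\end{equation}

Say that $(z_k)_{0\leq k\leq N}$, where $1\leq N\leq\infty$, is an \emph{optimal sequence} if all its steps have zero defect and, when $N$ is finite, $\Psi(z_0)=\ell(z_0)$ and $\Psi(z_N)=\ell(z_N)-M$. Its \emph{multipliers} are the vectors $u_k=\nabla c(e_{k-1})$, $k\geq1$.

\begin{lemma}\label{optimal}
Every system has an optimal sequence. The multipliers of an optimal sequence satisfy $u_k=Dg(z_k)^{\mathsf T}u_{k+1}$, and $u_N=\theta$ if $N$ is finite.
\end{lemma}

\begin{proof}
For any route, the quantity $nH-\big(\ell(z_n-z_0)-\sum c(e_k)-M\big)$ is the sum of the following non negative terms:
$$\sum_kD(z_k,z_{k+1}),\qquad\ell(z_0)-\Psi(z_0),\qquad\Psi(z_n)-\ell(z_n)+M.$$
Take routes approaching the supremum $H$. If their lengths are bounded, then, up to integer translations, they accumulate on a finite optimal sequence. Otherwise they contain arbitrarily long pieces of arbitrarily small total defect, which accumulate on an infinite one.

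Since $D\geq0$, with equality along the sequence, one has
\begin{align*}
\Psi(z_k+w)&\leq\Psi(z_k)+u_k\cdot w+o(w)&&(k\geq1),\\
\Psi(z_k+w)&\geq\Psi(z_k)+u_{k+1}\cdot Dg(z_k)w+o(w)&&(k<N).
\end{align*}
Moreover $\Psi(z_N+w)\geq\Psi(z_N)+\theta\cdot w$ if $N$ is finite. The relations follow.
\end{proof}

Consider systems tending to $f$. By Lemma \ref{value} and \eqref{drawdown}, points of optimal sequences whose indices are further and further from both ends accumulate in $K$. So there is $C$ such that \eqref{growth} holds along all optimal sequences of all systems close to $f$, and along all orbits in $K$. Let $\delta$ be given by Lemma \ref{curves}.

Suppose that the multipliers do not vanish and that $(u_{k+j})_{j\geq0}$ satisfies \eqref{tempered}. Applied to the maps $G_j=g+e_{k+j}$, Lemma \ref{curves} gives a curve $\Gamma(z_k)$, and
\begin{equation}\label{wall}
\Psi\geq\Psi(z_k)\quad\text{on }\Gamma(z_k).
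\end{equation}
Indeed, if $(y_j)$ is the orbit of $y_0\in\Gamma(z_k)$ under these maps, then $\Psi(y_j)-\Psi(z_{k+j})$ is non increasing in $j$. If $N=\infty$, it tends to $0$. If $N$ is finite, its last value is non negative, because the last point $y$ satisfies $\Psi(y)\geq\ell(y)-M=\ell(z_N)-M=\Psi(z_N)$.

\subsection{The multipliers do not cancel}

Set $q=\sum_{j\geq0}e^{-\gamma j}$ and $R=20q$. An index $k\geq1$ of an optimal sequence with non zero multipliers is \emph{good} if
$$|u_{k+j}|\leq Re^{\gamma j}|u_k|\quad\text{for }0\leq j\leq N-k.$$
Let $Z\subset\T^2\times\mathbb S^1$ be the set of limits of pairs $(z_k,u_k/|u_k|)$, where the systems tend to $f$, the index $k$ is good and $N-k\to\infty$. This set is compact. The next lemma is the heart of the proof.

\begin{lemma}\label{graph}
The projection from $Z$ to $\T^2$ is injective.
\end{lemma}

\begin{proof}
By \eqref{unique}, it is enough to exclude that $(z,u)$ and $(z,-u)$ both belong to $Z$. Suppose that they do. We then have two families of optimal sequences, with marked good indices, converging to the forward orbit of $z$ and carrying opposite multipliers in the limit. Let $(\bar u_j)$ be the adjoint sequence along this orbit with $\bar u_0=u$. Then \eqref{growth} holds along the orbit, and $|\bar u_j|\leq Re^{\gamma j}$. By \eqref{deviation} and \eqref{drawdown}, the sequence $\ell(f^j(z))-jh$ is bounded.

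\smallskip\noindent\emph{Step 1: close returns that lose ground.} By Pliss' lemma (see \cite[Lemma 3.1]{CP}), the set $\mathcal P$ of times $j$ such that $|\bar u_{j+m}|\leq e^{2\gamma m}|\bar u_j|$ for all $m\geq0$ has positive upper density. Given $\eta>0$, choose a ball $B$ of diameter $\eta$ such that $f^j(z)\in B+d_j$, with $d_j\in\Z^2$, for $j$ in a subset $\mathcal P'\subset\mathcal P$ of positive upper density.

The numbers $\ell(d_j)-jh$, $j\in\mathcal P'$, are bounded. They are pairwise distinct because $\Delta_\theta(f)$ is irrational. Infinitely many gaps between consecutive elements of $\mathcal P'$ have bounded length, and across these gaps the increments take only finitely many values. So the sequence is not eventually increasing. We obtain arbitrarily large times $j<j'$ in $\mathcal P$, and $d\in\Z^2$, such that the points $x=f^j(z)$ and $x'=f^{j'}(z)-d$ satisfy
\begin{equation}\label{loss}
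|x'-x|\leq\eta,\qquad\ell(d)<(j'-j)h.
\end{equation}

Lemma \ref{curves}, applied to $f$, gives curves $\Gamma(x)$ and $\Gamma(x')$. They are disjoint. Otherwise $|f^m(x')-f^m(x)|\to0$, so that $z$ would have rotation vector $d/(j'-j)$, and this vector is not on $\Delta_\theta(f)$.

Let $\eta\to0$ and $j\to\infty$. Up to integer translations and extraction, $x$ and $x'$ converge to a point $z_*\in K$. By \eqref{unique} and Lemma \ref{curves}, both curves converge to the same curve $\Gamma(z_*)$. Use orthonormal coordinates centered at $z_*$ in which the limit multiplier is horizontal. For small $\eta$, all these curves are graphs over the vertical interval $[-\delta/2,\delta/2]$.

\smallskip\noindent\emph{Step 2: a connected set trapped between two curves.} Fix one such pair $x,x'$. Let $w$ be the horizontal unit vector pointing from $\Gamma(x)$ to $\Gamma(x')$. In one of our two families, the multipliers at time $j$ converge in direction to a vector whose scalar product with $w$ is negative. Take an optimal sequence far out in this family, with marked index $k$, and set $\hat x=z_{k+j}$ and $\hat x'=z_{k+j'}-d$.

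The multipliers satisfy \eqref{tempered} from the index $k+j$ on. Indeed, the goodness of $k$ gives
$$|u_{k+j+m}|\leq R\Lambda^je^{\gamma(j+m)}|u_{k+j}|,$$
which is enough when $m$ exceeds a bound depending only on $j$. For the remaining values of $m$, one uses $j\in\mathcal P$ and convergence. The same holds for $k+j'$. So the curves $\Gamma(\hat x)$ and $\Gamma(\hat x')$ are defined. They are as close as we wish to $\Gamma(x)$ and $\Gamma(x')$, hence disjoint. Since $H$ is close to $h$, \eqref{loss} gives
$$\Psi(\hat x')-\Psi(\hat x)\geq(j'-j)H-\ell(d)>0.$$
By \eqref{wall}, $\Psi\geq\Psi(\hat x)$ on both curves.

For small $s>0$, the point $y=\hat x+sw$ lies strictly between the two curves. Build a route ending at $y$ as follows. Reach $z_0$ by a route of value almost $\Psi(z_0)$, follow the optimal sequence up to $z_{k+j-1}$, and then go to $y$. Since $u_{k+j}\cdot w<0$, we can arrange that its value is less than $\Psi(\hat x)$. Its length is at least $j$, and its errors $\hat e_i$ are bounded by $3\varepsilon$.

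Let $y_0$ be its initial point. Let $V$ be the image of the half-plane $\{\ell\leq\ell(y_0)\}$ under the composition of the homeomorphisms $g+\hat e_i$. The set $V$ is connected and unbounded, and it contains $y$. Each of its points is the end of a route with errors $\hat e_i$ and value less than $\Psi(\hat x)$. So $V$ meets neither $\Gamma(\hat x)$ nor $\Gamma(\hat x')$. It must therefore escape along the strip between them: it contains points of the strip either at all heights between that of $y$ and $\delta/2$, or at all heights between $-\delta/2$ and that of $y$.

Let $y'$ be one of these points. We may assume $\delta$ so small that $|y'-\hat x|\leq1$. The route ending at $y'$ has total defect at most $\Psi(\hat x)-\Psi(y')\leq M+1$. By \eqref{drawdown}, its points satisfy
\begin{equation}\label{past}
\ell(y'_b-y'_a)\geq(b-a)H-2M-1\qquad(a<b).
\end{equation}

\smallskip\noindent\emph{Step 3: the limit.} Let $\eta\to0$ and $j\to\infty$, choosing at each stage a system close enough to $f$. After extraction, the points $y'$ accumulate on every point of an arc $\sigma\subset\Gamma(z_*)$, with heights in $[0,\delta/2]$ or in $[-\delta/2,0]$.

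Let $y_*\in\sigma$. By \eqref{past}, the inequality $\ell(f^b(y_*)-f^a(y_*))\geq(b-a)h-2M_0-5$ holds for $a<b\leq0$. The forward orbit of $y_*$ stays within distance $1$ of that of $z_*$. So, by \eqref{drawdown}, the same inequality holds for $0\leq a<b$ with the constant $M_0+4$. Hence $\sigma\subset K$. By assertions (1) and (2) of Lemma \ref{curves}, the arc $\sigma$ satisfies \eqref{flat}. This contradicts Proposition \ref{noflat}.
\end{proof}

For an optimal sequence, let $n=N$ if $N$ is finite, and let $n\geq1$ be arbitrary otherwise. Given a vector field $Y$, set
$$W_n=\sum_{k=1}^n|u_k|,\qquad S_n=\sum_{k=1}^nu_k\cdot Y(z_{k-1}),\qquad b_n=\sup_{k\geq n}|u_k|.$$

\begin{lemma}\label{field}
There exist a trigonometric polynomial $Y$, with $|Y|\leq1$, and a constant $W_0$ such that, for every optimal sequence of every system close enough to $f$,
$$W_n\geq W_0b_n\ \Longrightarrow\ S_n\geq W_n/2.$$
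\end{lemma}

\begin{proof}
By Lemma \ref{graph}, the compact set $Z$ is contained in the graph of a continuous map $X:\T^2\to\R^2$ with $|X|\leq1$. Choose $Y$, with $|Y|\leq1$, at distance less than $1/20$ from $X\circ f$. By the definition of $Z$, there is $J$ such that
$$u_k\cdot Y(z_{k-1})\geq\tfrac9{10}|u_k|$$
whenever the system is close to $f$, the index $k$ is good and $N-k\geq J$.

We may assume that the multipliers do not vanish. If $k$ is not good, then $|u_k|\leq R^{-1}\sum_je^{-\gamma j}|u_{k+j}|$. So these indices contribute at most
$$R^{-1}\sum_{j\geq0}e^{-\gamma j}(W_n+jb_n)\leq(W_n+qb_n)/20$$
to $W_n$. The indices with $N-k<J$ contribute at most $J\Lambda^Jb_n$. If $W_0$ is large, the two contributions add up to at most $W_n/10$, and $S_n\geq(\frac{81}{100}-\frac1{10})W_n$.
\end{proof}

\subsection{Proof of Proposition \ref{fundamental}}

Let $Y$ and $W_0$ be given by Lemma \ref{field}. Let $g$ be close to $f$, and let $t=5\varepsilon_0$ be small. Suppose that $g$ has a periodic $\varepsilon_0/2$-pseudo-orbit whose rotation vector $v$ satisfies $\ell(v)>h(g+tY)$. Choose $p\geq p_0$ and $\kappa>0$ such that
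$$\ell(v)-2^{-p}-\kappa\varepsilon_0>h(g+tY).$$
We will trade errors for the smooth perturbation. For $0<\varepsilon\leq\varepsilon_0$, consider the system with map $g+5(\varepsilon_0-\varepsilon)Y$, with parameters $\varepsilon$ and $p$, and with $M=M_0+1+\varepsilon/\varepsilon_0$. Denote its value of $H$ by $H(\varepsilon)$. All these systems are close to $f$.

The function $H$ is locally Lipschitz on $(0,\varepsilon_0]$. Indeed, nearly maximizing routes have cost $O(n)$, and locally the derivative in $\varepsilon$ of the cost of a route is $O(n+\text{cost})$. Repeating the pseudo-orbit gives $H(\varepsilon_0)\geq\ell(v)-2^{-p}$. By Lemma \ref{value} and the continuity of $\rho$, one has $H(\varepsilon)\to h(g+tY)$ as $\varepsilon\to0$. So $H(\varepsilon)-\kappa\varepsilon$ reaches its maximum at some $\varepsilon_*\in(0,\varepsilon_0]$.

Take an optimal sequence for this system. Keeping its points fixed and letting the system vary, set
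$$F_n(\varepsilon)=\ell(z_n-z_0)-\sum_{k<n}c(e_k)-M.$$
For $\varepsilon\leq\varepsilon_*$ one has
$$F_n(\varepsilon)\leq nH(\varepsilon)\leq nH(\varepsilon_*)-\kappa n(\varepsilon_*-\varepsilon).$$
If $n=N$ is finite, then $F_n(\varepsilon_*)=nH(\varepsilon_*)$, and so $F_n'(\varepsilon_*)\geq\kappa n$. If $N=\infty$, then $F_n(\varepsilon_*)\geq nH(\varepsilon_*)-2M$ and $F_n''=O(n)$ near $\varepsilon_*$. Taking $\varepsilon=\varepsilon_*-n^{-1/2}$, we get $F_n'(\varepsilon_*)\geq\kappa n/2$ for large $n$.

On the other hand, since $|e_k|\leq2\varepsilon_*$,
$$F_n'(\varepsilon_*)=\frac1{\varepsilon_*}\sum_{k=1}^nu_k\cdot e_{k-1}-5S_n-\frac1{\varepsilon_0}\leq2W_n-5S_n-\frac1{\varepsilon_0}.$$
As $|S_n|\leq W_n$, it follows that
$$S_n<\frac25W_n\qquad\text{and}\qquad7W_n\geq\frac1{\varepsilon_0}+\frac{\kappa n}2.$$
If $N$ is finite, then $b_N=1$, and $W_N\geq W_0b_N$ as soon as $\varepsilon_0\leq1/(7W_0)$. If $N=\infty$, then $b_n$ is bounded, and $W_n\geq W_0b_n$ for large $n$. In both cases we contradict Lemma \ref{field}.\qed

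\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{main1}}

Let $Y$, $\mathcal U$ and $t_0$ be given by Proposition \ref{fundamental}, and reduce $t_0$ so that $f-tY\in\mathcal U$ for $t<t_0$. If $\sup|g'-g|<t/10$, the pseudo-orbits of $g'$ given by Lemma \ref{pseudo} for small $\varepsilon$ are $t/10$-pseudo-orbits of $g$. This proves the second assertion.

Lemma \ref{pseudo} and Proposition \ref{fundamental}, applied to $f-tY$ and to $f$, give rational vectors $v_-$ and $v_+$ such that
$$h_\theta(f-tY)\leq\theta\cdot v_-\leq h_\theta(f)\leq\theta\cdot v_+\leq h_\theta(f+tY).$$
The two middle inequalities are strict because $\Delta_\theta(f)$ is irrational.

\subsection{Proof of Theorem \ref{main2}}

Suppose that $f$ is dissipative at $\theta$ and that $h_\theta$ is constant near $f$. We may assume that $r$ is finite. Indeed, if $h_\theta$ is constant on the smooth maps of a $C^k$-ball, it is constant on the whole ball by density and continuity. There are maps $g\in\mathcal R$ arbitrarily close to $f$. They are dissipative at $\theta$, and they have the same irrational supporting line. This contradicts Theorem \ref{main1}. The second case follows by inversion, since $\rho(f^{-1})=-\rho(f)$.

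The third case reduces to the first one if we show that an area preserving $f\in\mathcal E^r$ is a limit of elements of $\mathcal D^r$. By \cite[Proposition E]{LT}, there is a constant $L_0$ such that, if $\rot(\mu)\in\Delta_\theta(f)$ and $z\in\mathrm{supp}(\mu)$, then
$$|\theta\cdot(f^n(z)-z)-nh_\theta(f)|\leq L_0\quad\text{for all }n\geq1.$$
The points that satisfy these inequalities for some $\theta$ form a compact subset $F$ of $\T^2$. It does not contain the periodic points whose rotation vector is interior to $\rho(f)$, and such points exist by \cite{Fr}. So there is a smooth vector field on $\T^2$ whose divergence equals $-1$ on $F$.

Let $\varphi_s$ be its flow. As $s\to0$, invariant measures of $\varphi_s\circ f$ with rotation vector on the frontier accumulate only on such measures for $f$, and the latter are invariant and carried by $F$. So they integrate $\log|\det D(\varphi_s\circ f)|$ to $-s+o(s)$, uniformly. Thus $\varphi_s\circ f\in\mathcal D^r$ for small $s>0$.

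\subsection{Proof of Theorem \ref{main3}}

The third assertion has just been proved. Let $f\in\mathcal D^r$, and let $O$ be an open disk containing an extreme point of $\rho(f)$. Some half-plane cuts from $\rho(f)$ a cap that contains this point and is contained in $O$. By continuity of $\rho$, there are an open interval $I$ of directions, a number $\kappa>0$ and arbitrarily small connected neighborhoods $\mathcal U\subset\mathcal D^r$ of $f$ such that, for $\theta\in I$ and $g\in\mathcal U$,
$$h_\theta(g)>h_\theta(f)-\kappa\qquad\text{and}\qquad\{v\in\rho(g)\,\vert\,\theta\cdot v\geq h_\theta(f)-\kappa\}\subset O.$$
In particular, having an extreme point in $O$ is an open condition. Let us show that some element of $\mathcal U$ has a locked rational vector in $O$.

Suppose first that $h_\theta$ is constant on $\mathcal U$ for every $\theta\in I$. By Theorem \ref{main2}, each of the lines $\Delta_\theta(f)$, $\theta\in I$, contains a rational point. So one rational point $v$ lies on uncountably many of them. A point outside a compact convex set with interior lies on only two supporting lines. Therefore $v\in O$ is a corner of $\rho(g)$ for every $g\in\mathcal U$. This also proves the second assertion.

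Suppose now that $h_\theta(f_0)<h_\theta(f_1)$, for some $\theta\in I$ and some $f_0,f_1\in\mathcal U$, which we may take smooth. Choose a rational vector $v\in\mathrm{int}(\rho(f_1))$ with $\theta\cdot v>h_\theta(f_0)$. It belongs to $O$. Write $v=d/q$ in lowest terms, with $d\in\Z^2$. Let $\mathcal A$ be the interior of $\{g\in\mathcal U\,\vert\,v\in\rho(g)\}$, and let $\mathcal B$ be the interior of $\{g\in\mathcal U\,\vert\,v\notin\mathrm{int}(\rho(g))\}$.

By \cite[Theorem 2]{AL} and the continuity of $\rho$, a map $g\in\mathcal U$ belongs to $\mathcal A\cup\mathcal B$ provided that the fixed points of $g^q-d$ are isolated and that $Dg^q$ has an eigenvalue different from $1$ at each of them. By Brunovsk\'y's theorem \cite{B}, this condition holds at every parameter of a generic smooth path. Take such a path in $\mathcal U$, with ends close to $f_0$ and $f_1$. It starts in $\mathcal B$, ends in $\mathcal A$, and is covered by these two open sets. So $\mathcal A\cap\mathcal B\neq\emptyset$, and $v$ is locked for every map in this intersection.

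We have shown that the open set of maps having a locked rational vector in $O$ is dense in the open set of maps having an extreme point in $O$. The first assertion follows by letting $O$ run over a countable basis of disks.

\end{document}
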